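\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main}}
\newtheorem*{ranksrestated}{Theorem~\ref{thm:ranks}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\MMS}{\mathrm{MMS}}

\title{Exact Maximin Share Allocations for Factored Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximin share (MMS) is a standard benchmark for dividing $m$ indivisible items among $n$ agents. Under additive valuations, an allocation that gives every agent her MMS may fail to exist, and when goods are mixed with chores, no positive fraction of the MMS can be guaranteed. A valuation is \emph{factored} if the absolute values of the items form a divisibility chain, as signed powers of two do. Ebadian, Peters, and Shah asked whether MMS allocations always exist for factored valuations. Garg, Huang, and Segal-Halevi answered the question for chores, but for goods only subclasses have been resolved. We prove that MMS allocations always exist for factored goods, and more generally for arbitrary factored mixtures of goods and chores. The agents may use different chains and may disagree about which items are goods. Our algorithm uses $O(n^2m^2)$ arithmetic operations.

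The proof also applies to randomized allocation. Every factored instance admits a lottery over $n$ allocations in which each outcome is an MMS allocation and each agent receives her proportional share in expectation.
\end{abstract}

\section{Introduction}

The maximin share, introduced by Budish~\cite{budish}, extends the cut-and-choose guarantee to indivisible items and many agents. An agent divides the items into $n$ bundles, knowing that she will be left with the worst one. The most she can secure in this way is her \emph{maximin share}, and an \emph{MMS allocation} gives every agent at least this value. Such allocations need not exist for additive valuations, whether the items are goods~\cite{kpw} or chores~\cite{arsw}. With both kinds of items present, even multiplicative approximations can fail to exist~\cite{kmt}. This has made it a central task to find the valuation classes on which the exact guarantee holds.

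Factored valuations are a natural candidate. Here every nonzero absolute value divides all larger ones, as in $\{1,2,6,12\}$ or $\{-8,-1,2,4\}$. The class places no bound on the number of distinct values. Up to a change of values that preserves all preferences, it contains the weakly lexicographic valuations. It also makes the problem of a single agent easy. For goods, she can take the items from largest to smallest and put each one into her currently poorest bundle. This is Graham's longest-processing-time rule~\cite{graham}, and on factored values it finds the maximin share exactly~\cite{eps}.

The question is whether $n$ agents with different factored valuations can all receive their shares at once. It was raised by Ebadian, Peters, and Shah~\cite{eps}, who proved existence for two subclasses. Garg, Huang, and Segal-Halevi~\cite{ghs} proved existence for all factored instances of chores. The case of goods has remained open. The most recent progress is due to Teh~\cite{teh}, whose domain includes the values $\{0,1,2,2e\}$ placed below lexicographic classes. For mixtures of goods and chores, exact results are known only in narrower settings, which we review in Section~\ref{sec:overview-lottery}.

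We settle the question for goods and for mixtures. Two natural approaches show what a proof has to overcome.

\paragraph{Natural Approach 1.}
One can satisfy the agents one at a time, always removing a bundle that does not lower the shares of the others. For chores this works because removing large items is helpful twice: it leaves less cost, and it leaves a finer set of items~\cite{ghs}. For goods the two effects conflict. Take three agents and goods worth $2,2,2,1,1,1$, so that the share is $3$. The bundle of the three small goods is worth exactly $3$. After its removal, however, the remaining two agents have share $2$. Whether a bundle is safe thus depends on its composition, and different agents depend on different items.

\paragraph{Natural Approach 2.}
For a mixture, one can try to separate the two signs. Dividing goods and chores independently is too weak. With two agents, one good worth $4$, and four chores worth $-1$, the share is $0$, while the two separate shares add up to $-2$. Alternatively, one can first get rid of bundles of total value zero. This also fails. Add a good worth $8$ to the same instance. The share becomes $4$, and removing the good worth $4$ together with the four chores reduces it to $0$.

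\paragraph{Our Approach.}
We keep all agents until the end and hand out the items starting with the small ones. Each agent computes her own greedy partition of the unallocated items. She also holds a \emph{rank} $r\in\{1,\ldots,n\}$, which entitles her to the value of the $r$-th poorest bundle of that partition. No two agents hold the same rank. An agent who has to forgo a good is compensated with a higher rank, which gives her priority for the larger goods. This idea alone resolves the case of goods.

In a mixture, the agents may disagree on whether the smallest item is a good or a chore, and then it may be impossible to hand out either one while keeping all entitlements. We show that in exactly this situation a good can be cancelled against a suitable set of chores, and no rank has to change.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents, indexed by $[n]=\{1,\ldots,n\}$, and a set $M$ of $m$ items. Agent $i$ has an additive valuation $v_i$, and item values may have either sign. The \emph{size} of an item $o$ for agent $i$ is $s_i(o)=|v_i(o)|$. The valuation is \emph{factored} if $s_i(o')$ is an integer multiple of $s_i(o)$ whenever $0<s_i(o)\leq s_i(o')$. An instance is factored if all its valuations are.

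A \emph{partition} of a set of items always has $n$ bundles, which may be empty. An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ in which agent $i$ receives $A_i$. In particular, no chore may be discarded. The maximin share of agent $i$ is
\[
 \MMS_i=\max_{(B_1,\ldots,B_n)\text{ partition of }M}\ \min_{k\in[n]}v_i(B_k),
\]
and an MMS allocation is an allocation of $M$ with $v_i(A_i)\geq\MMS_i$ for all $i$. We write $S-o$ and $S+o$ for deleting and adding an item.

\paragraph{Ordered instances.}
An \emph{ordered instance} has an item set $E$ made of \emph{goods} $g_1,\ldots,g_p$ and \emph{chores} $c_1,\ldots,c_q$ such that, for every agent $i$,
\[
 v_i(g_1)\geq\cdots\geq v_i(g_p)\geq0
 \qquad\text{and}\qquad
 v_i(c_1)\leq\cdots\leq v_i(c_q)\leq0 .
\]
Section~\ref{sec:recover} reduces every instance to an ordered one, and until then we work with ordered factored instances.

Agent $i$ arranges $E$ in a total order $\prec_i$ by nonincreasing size. Among items of equal size, chores come before goods, and remaining ties are broken by index. All agents order the goods by index, and likewise the chores, but they may interleave the two lists differently. Hence the \emph{last good} and the \emph{last chore} of a set $S\subseteq E$ are the same for everyone, while its last item need not be.

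\paragraph{Load vectors.}
A \emph{load vector} is a sorted vector $x$ with entries $x[1]\leq\cdots\leq x[n]$. We write $x\leq y$ if $x[k]\leq y[k]$ for all $k$. For $d\geq0$, the vector $G_d(x)$ is obtained by adding $d$ to $x[1]$ and sorting. The vector $C_d(x)$ is obtained by subtracting $d$ from $x[n]$ and sorting.

The \emph{run} of agent $i$ on $S\subseteq E$ starts from the zero vector and processes $S$ in the order $\prec_i$. It applies $G_d$ for a good of size $d$ and $C_d$ for a chore of size $d$. In other words, goods go to a poorest bundle and chores go to a richest one. Aleksandrov and Walsh~\cite{aw} used a rule of this form to obtain envy-based guarantees. We call the resulting partition the \emph{greedy partition} of $S$ and denote its load vector by $P_i(S)$.

For a real threshold $z$, let $\nu_z(x)$ be the number of entries of $x$ smaller than $z$. Thus
\begin{equation}\label{eq:count}
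 x[r]\geq z\quad\Longleftrightarrow\quad \nu_z(x)\leq r-1 .
\end{equation}
A good of size $d$ \emph{crosses} $z$ at $x$ if $x[1]<z\leq x[1]+d$, and then it lowers $\nu_z$ by one. A chore of size $d$ crosses $z$ at $x$ if $z\leq x[n]<z+d$, and then it raises $\nu_z$ by one. An item that does not cross $z$ leaves $\nu_z$ unchanged.

\section{Our Results and Techniques}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every factored instance has an MMS allocation. One can be computed with $O(n^2m^2)$ additions, subtractions, and comparisons.
\end{theorem}

We prove a stronger statement that is better suited to induction. A \emph{ranking} is a permutation $r=(r_1,\ldots,r_n)$ of $[n]$, where $r_i$ is the rank of agent $i$.

\begin{theorem}\label{thm:ranks}
In an ordered factored instance, for every $S\subseteq E$ and every ranking $r$, there is an allocation $(A_1,\ldots,A_n)$ of $S$ with $v_i(A_i)\geq P_i(S)[r_i]$ for all $i$.
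\end{theorem}

The entry $P_i(E)[1]$ equals the maximin share of agent $i$, so any ranking gives an MMS allocation. We call $z_i=P_i(S)[r_i]$ the \emph{target} of agent $i$. The induction hands out a few items at a time, in steps of the following kind.

\begin{definition}\label{def:move}
A \emph{move} for $(S,r)$ consists of a nonempty set $B\subseteq S$, a recipient $j$, and a ranking $r'$ such that
\[
 P_j(S\setminus B)[r'_j]+v_j(B)\geq z_j
 \qquad\text{and}\qquad
 P_i(S\setminus B)[r'_i]\geq z_i\quad\text{for all }i\neq j .
\]
\end{definition}

An allocation that meets the targets of $(S\setminus B,r')$ meets those of $(S,r)$ once $B$ is given to $j$. It therefore suffices to find a move whenever $S$ is nonempty. Let $g$ and $c$ be the last good and the last chore of $S$, when they exist. We use three kinds of moves.

\begin{itemize}
\item \textbf{Good move.} If $g$ is the last item of $S$ for every agent, we hand out $g$. The recipient normally drops to rank $1$.
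\item \textbf{Chore move.} Call agent $i$ \emph{willing} if $P_i(S-c)[n]+v_i(c)\geq z_i$. If some agent is willing, we hand out $c$. The recipient rises to rank $n$.
\item \textbf{Cancellation.} In all other cases, we hand out $g$ together with some chores. The ranking stays the same.
\end{itemize}

\subsection{Greedy Load Vectors}

Our analysis relies on two descriptions of $P_i(S)$. By definition it is the outcome of a sequence of monotone operations, so we can follow two runs side by side and count their crossings. For factored values it is also the optimum of a global problem: it minimizes $\sum_k f(v_i(B_k))$ over all partitions of $S$, for every convex $f$ at once. The second description compares runs that process different items, where a step-by-step comparison is unavailable. Section~\ref{sec:greedy} develops both.

\subsection{Single-Item Moves}

Suppose that $g$ is the last item for everyone. Undoing it changes one bundle in each greedy partition. Every agent can therefore do without $g$ if her rank goes up by one. Some agents can do without it even at their present rank, and we call the others \emph{needy}. A needy agent who receives $g$ can drop all the way to rank $1$. We give $g$ to the needy agent of highest rank. The agents below her move up by one, and those above her are not needy and stay. The ranks remain distinct.

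\begin{example}
Three agents value six goods at $(2,2,2,1,1,1)$, $(4,2,2,2,1,1)$, and $(4,4,1,1,1,1)$. Their shares are $3$, $4$, and $4$. Starting from the ranking $(3,2,1)$, the moves are as follows.
\begin{center}\small
\begin{tabular}{lcccccc}
\toprule
Good & $g_6$ & $g_5$ & $g_4$ & $g_3$ & $g_2$ & $g_1$\\
\midrule
Ranking & $(3,2,1)$ & $(3,2,1)$ & $(3,2,1)$ & $(1,3,2)$ & $(1,3,2)$ & $(2,3,1)$\\
Needy agents & $3$ & $3$ & $1,2,3$ & $1$ & $3$ & $2$\\
Recipient & $3$ & $3$ & $1$ & $1$ & $3$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The agents end with values $3$, $4$, and $6$. Agent $2$ loses the contest for $g_4$, and the rank she gains later secures $g_1$.
\end{example}

The chore move works in the opposite direction, with one extra difficulty. The chore $c$ need not be an agent's last item, since smaller goods may follow it in her run. Using divisibility, we show in Section~\ref{sec:single} that an unwilling agent can nevertheless go down by one rank when $c$ is removed.

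\subsection{Cancellation}

In the remaining case, some agents regard $c$ as smaller than $g$, and nobody is willing to take it. Each of these agents lists the largest chores that are smaller than $g$, until their total size reaches that of $g$ or they run out. We select the list that starts earliest, and among those the longest. Its owner receives $g$ and the listed chores, a bundle that she values at zero or more. This choice resembles the way a bundle is filled in the heterogeneous first-fit-decreasing algorithm of Huang and Lu~\cite{hl}.

Every agent now sees the disappearance of either her own list or a chore at least as large as $g$. As Natural Approach~2 shows, such a removal can be harmful in general. The main technical lemma, in Section~\ref{sec:cancel}, shows that it is harmless to an unwilling agent.

\begin{example}
There are two goods and three chores. Agent $1$ values each good at $2$ and each chore at $-1$. Agent $2$ values each good at $1$ and each chore at $-2$. Their load vectors are $(0,1)$ and $(-2,-2)$, so the ranking $(2,1)$ gives targets $1$ and $-2$. Without $c_3$ the vectors are $(1,1)$ and $(-1,-1)$, and neither agent is willing. Agent $1$ receives $\{g_2,c_1,c_2\}$, which is worth zero to her. The vectors of the remaining items are $(0,1)$ and $(-1,0)$, and both targets are still met at the same ranks.
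\end{example}

\subsection{Application to Lotteries, and Earlier Results}\label{sec:overview-lottery}

Theorem~\ref{thm:ranks} lets us choose the initial ranking. Rotating it gives a lottery over MMS allocations that is proportional in expectation, as we show in Section~\ref{sec:lottery}.

Table~\ref{tab:comparison} lists earlier existence results for factored valuations. Theorem~\ref{thm:main} covers all of these classes, apart from the non-factored portion of Teh's domain. It is incomparable with results that allow arbitrary ratios but few values or few items. These include Zhang's theorem for personalized bivalued goods or chores~\cite{zhang}, the theorem of Chen, Wong, and Zhang for one type of good and one type of chore~\cite{cwz}, and Hsu's results on mixtures with few items~\cite{hsu}. Several of the earlier algorithms also guarantee Pareto optimality, which ours does not.

\begin{table}[ht]
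\centering\small
\begin{tabular}{lll}
\toprule
Reference & Items & Valuations\\
\midrule
Amanatidis et al.~\cite{amns} & goods & values in $\{0,1,2\}$\\
Ebadian et al.~\cite{eps} & goods only or chores only & weakly lexicographic\\
Ebadian et al.~\cite{eps} & goods only or chores only & two values with an integer ratio\\
Garg et al.~\cite{ghs} & chores & all factored\\
Teh~\cite{teh} & goods & $\{0,1,2,2e\}$ below lexicographic classes\\
Hosseini et al.~\cite{hsvx} & mixed & strictly lexicographic\\
Cousins et al.~\cite{cvz} & mixed & values in $\{-1,0,k\}$, $k$ a positive integer\\
\midrule
\textbf{Theorem~\ref{thm:main}} & goods, chores, or mixed & all factored\\
\bottomrule
\end{tabular}
\caption{Classes with exact MMS allocations for any number of agents and items.}
\label{tab:comparison}
\end{table}

\section{Greedy Load Vectors}\label{sec:greedy}

In this section we fix one agent and drop her index. We will repeatedly use the following consequence of divisibility.

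\begin{quote}
\emph{Grid property.} Immediately before and after a run processes an item of size $d>0$, all loads are multiples of $d$.
\end{quote}

We begin with monotonicity. Besides the coordinatewise order, we need a weaker order that ignores small entries. Write $x\leq_z y$ if $\nu_w(y)\leq\nu_w(x)$ for all $w\geq z$. By~\eqref{eq:count}, this means that $y[k]\geq x[k]$ for every $k$ with $x[k]\geq z$.

\begin{lemma}\label{lem:mono}
Let $d\geq0$.
\begin{enumerate}
\item[(a)] We have $C_d(x)\leq x\leq G_d(x)$. If $x\leq y$, then $G_d(x)\leq G_d(y)$ and $C_d(x)\leq C_d(y)$.
\item[(b)] If $x\leq_z y$, then $C_d(x)\leq_z C_d(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (a) hold before sorting, and sorting preserves the coordinatewise order. For (b), fix $w\geq z$. There is nothing to prove unless the chore crosses $w$ at $y$, so assume $w\leq y[n]<w+d$. If $x[n]<w$, then $\nu_w(C_d(x))=n$. Otherwise $w\leq x[n]\leq y[n]<w+d$, and the chore also crosses $w$ at $x$. In both cases $\nu_w(C_d(y))\leq\nu_w(C_d(x))$.
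\end{proof}

The next observation is the basic fact about divisible sizes used by Coffman, Garey, and Johnson~\cite{cgj}.

\begin{lemma}\label{lem:exact}
Let $d>0$ be the size of an item, and let $a_1\geq a_2\geq\cdots\geq a_k$ be item sizes that are at most $d$. If their sum is at least $d$, then some prefix has sum exactly $d$.
\end{lemma}

\begin{proof}
Let $t$ be the first index with $a_1+\cdots+a_t\geq d$. Then $d-(a_1+\cdots+a_{t-1})$ is a positive multiple of $a_t$ and is at most $a_t$. Hence it equals $a_t$.
\end{proof}

We now give the optimization description of $P(S)$. For goods alone or chores alone, the fact that the greedy partition attains the maximin share is due to Ebadian et al.~\cite{eps}.

\begin{lemma}\label{lem:balance}
For every $S\subseteq E$, every partition $(B_1,\ldots,B_n)$ of $S$, and every convex $f:\mathbb R\to\mathbb R$,
\[
 \sum_{k=1}^n f(P(S)[k])\leq\sum_{k=1}^n f(v(B_k)).
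\]
In particular, $P(S)[1]\geq\min_k v(B_k)$ and $P(S)[n]\leq\max_k v(B_k)$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that some partition minimizing the right-hand side places the first $t$ items of $S$ according to the greedy rule. Take such a partition, and let $x_k$ be the value of bundle $k$ restricted to these $t$ items. Let $o$ be the next item and $d$ its size. If $d=0$, we can move $o$ freely, so assume $d>0$.

Suppose that $o$ is a good. Let $b$ be its bundle, and let $a$ be a bundle with $x_a$ minimum. If $x_b=x_a$, we are done. Otherwise $x_b\geq x_a+d$ by the grid property. Let $\alpha$ and $\beta$ be the total values of the items after $o$ in bundles $a$ and $b$. The full values of these bundles are $y_a=x_a+\alpha$ and $y_b=x_b+d+\beta$.

If $y_b\geq y_a+d$, move $o$ to bundle $a$. The new values $y_a+d$ and $y_b-d$ lie in $[y_a,y_b]$ and have the same sum as before, so the objective does not increase.

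If $y_b<y_a+d$, then $\alpha-\beta>x_b-x_a\geq d$. Hence the goods after $o$ in bundle $a$ and the chores after $o$ in bundle $b$ together have total size more than $d$. By Lemma~\ref{lem:exact}, some of them have total size exactly $d$. Move the selected goods to $b$, the selected chores to $a$, and $o$ to $a$. No bundle changes its value.

If $o$ is a chore, apply the same argument after negating all values and replacing $f(u)$ by $f(-u)$. This completes the induction. The last two claims follow by taking $f(u)=\max\{w-u,0\}$ with $w=\min_k v(B_k)$, and $f(u)=\max\{u-w,0\}$ with $w=\max_k v(B_k)$.
\end{proof}

Finally, deleting a chore or replacing it by a later one can only raise the loads.

\begin{lemma}\label{lem:chores}
\leavevmode
\begin{enumerate}
\item[(a)] If $c\in S$ is a chore, then $P(S)\leq P(S-c)$.
\item[(b)] If $c'\prec c$ are chores outside $T$, then $P(T+c')\leq P(T+c)$.
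\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:mono}(a), since the two runs differ by one application of $C_{s(c)}$.

For (b), let $T_0$ be the set of items of $T$ that precede $c$. Put $d=s(c)$, $y=P(T_0)$, and $x=P(T_0+c')$. Both runs end by processing $T\setminus T_0$, so it suffices to prove $x\leq C_d(y)$. Part (a) gives $x\leq y$, which settles the case $d=0$.

Assume $d>0$. All entries of $x$ and $y$ are multiples of $d$. Let $k$ be the number of entries of $y$ equal to $y[n]$, and let $f(u)=\max\{u-y[n]+d,0\}$. Add $c'$ to a richest bundle of the greedy partition of $T_0$. Since $s(c')\geq d$, this gives a partition of $T_0+c'$ on which $f$ sums to $(k-1)d$. By Lemma~\ref{lem:balance}, at most $k-1$ entries of $x$ equal $y[n]$. Therefore $x[n-k+1]\leq y[n]-d$. The vector $C_d(y)$ equals $y[n]-d$ in coordinate $n-k+1$ and agrees with $y$ elsewhere. Thus $x\leq C_d(y)$.
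\end{proof}

\section{Single-Item Moves}\label{sec:single}

Fix a set $S$ and a ranking $r$, with targets $z_i=P_i(S)[r_i]$. By~\eqref{eq:count},
\begin{equation}\label{eq:target}
 \nu_{z_i}(P_i(S))\leq r_i-1\qquad\text{for all }i .
\end{equation}

\begin{lemma}[Good move]\label{lem:good}
If a good $g$ is the last item of $S$ for every agent, then there is a move with $B=\{g\}$.
\end{lemma}

\begin{proof}
For each agent, $P_i(S)$ arises from $P_i(S-g)$ by processing $g$. Call $i$ needy if $P_i(S-g)[r_i]<z_i$. If nobody is needy, choose any recipient and put $r'=r$.

Otherwise let $j$ be the needy agent of highest rank. Put $r'_j=1$, put $r'_i=r_i+1$ if $r_i<r_j$, and put $r'_i=r_i$ if $r_i>r_j$. This is a ranking, and we check the three types of agents.

An agent with $r_i>r_j$ is not needy, so her target is met. For an agent with $r_i<r_j$, processing $g$ lowers $\nu_{z_i}$ by at most one. Hence~\eqref{eq:target} gives $\nu_{z_i}(P_i(S-g))\leq r_i$, that is, $P_i(S-g)[r_i+1]\geq z_i$. For the recipient,
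\[
 \nu_{z_j}(P_j(S-g))\geq r_j>\nu_{z_j}(P_j(S)).
\]
So $g$ crosses $z_j$ in her run, and $P_j(S-g)[1]+v_j(g)\geq z_j$.
\end{proof}

When there are no chores, Lemma~\ref{lem:good} applies to every nonempty $S$ and already proves Theorem~\ref{thm:ranks}. To handle chores, we need the following statement about a single agent.

\begin{lemma}\label{lem:unwilling}
Let $c$ be the last chore of a set $T$, and suppose that $z\leq P(T-c)[n]<z+s(c)$. Then
\[
 \nu_z(P(T-c))\leq\max\{\nu_z(P(T))-1,\,0\}.
\]
\end{lemma}

\begin{proof}
The hypothesis implies $s(c)>0$. Let $y^0$ be the load vector just before $c$ in the run on $T$, and let $x^0=C_{s(c)}(y^0)$. Only goods follow $c$. Let $y^t$ and $x^t$ be the results of applying the first $t$ of these goods to $y^0$ and $x^0$. The two sequences end in $P(T-c)$ and $P(T)$, respectively. For all $t$, we have $x^t\leq y^t$ and $x^t\neq y^t$. Moreover, $y^t[n]$ is nondecreasing in $t$, so it is always smaller than $z+s(c)$.

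Let $t$ be the first index with $y^t[n]\geq z$. We claim that $\nu_z(y^t)<\nu_z(x^t)$. If $t=0$, then $c$ crosses $z$ at $y^0$, and the claim follows. If $t>0$, let $d>0$ be the size of the $t$-th good. All entries of $y^{t-1}$ lie in $[z-d,z)$. By the grid property, they equal the unique multiple $\ell$ of $d$ in this interval. The entries of $x^{t-1}$ are also multiples of $d$. They are at most $\ell$, and at least one is smaller. Therefore all entries of $x^t$ are at most $\ell$, and $\nu_z(x^t)=n>\nu_z(y^t)$.

It remains to show that $\nu_z(y^t)\leq\max\{\nu_z(x^t)-1,0\}$ persists for later $t$. If the next good does not cross $z$ at $x^t$, the right side is unchanged and the left side does not grow. If it does cross and has size $d$, then $y^t[1]+d\geq x^t[1]+d\geq z$. In that case the left side drops by one unless it is already zero.
\end{proof}

Recall that agent $i$ is willing if $P_i(S-c)[n]+v_i(c)\geq z_i$, where $c$ is the last chore of $S$. By Lemma~\ref{lem:chores}(a), an unwilling agent satisfies
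\begin{equation}\label{eq:unwilling}
 z_i\leq P_i(S)[n]\leq P_i(S-c)[n]<z_i+s_i(c).
\end{equation}

\begin{lemma}[Chore move]\label{lem:chore}
If $S$ has a last chore $c$ and some agent is willing, then there is a move with $B=\{c\}$.
\end{lemma}

\begin{proof}
Let $j$ be the willing agent of highest rank. Put $r'_j=n$, put $r'_i=r_i-1$ if $r_i>r_j$, and put $r'_i=r_i$ if $r_i<r_j$. The condition for $j$ is her willingness. The condition for $r_i<r_j$ follows from Lemma~\ref{lem:chores}(a).

An agent with $r_i>r_j$ is unwilling and has $r_i\geq2$. By~\eqref{eq:target}, \eqref{eq:unwilling}, and Lemma~\ref{lem:unwilling}, we get $\nu_{z_i}(P_i(S-c))\leq r_i-2$. Hence $P_i(S-c)[r_i-1]\geq z_i$.
\end{proof}

\section{Cancelling a Good Against Chores}\label{sec:cancel}

Let $S$ have a last good $g$ and a last chore $c$. For agent $i$, let $R_i$ be the list of chores of $S$ that follow $g$ in the order $\prec_i$. By our tie-breaking rule, these chores are strictly smaller than $g$. Let $F_i$ be the longest prefix of $R_i$ whose total size is at most $s_i(g)$. If $R_i$ is nonempty, then so is $F_i$. By Lemma~\ref{lem:exact}, either $F_i=R_i$ or the total size of $F_i$ is exactly $s_i(g)$.

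We first consider one agent and again drop her index.

\begin{lemma}\label{lem:cancel}
Suppose that $z\leq P(S)[n]$ and $P(S-c)[n]<z+s(c)$. Let $X\subseteq S$ be a set of chores such that
\begin{enumerate}
\item[(i)] $X$ contains a chore that precedes $g$, or
\item[(ii)] $R$ is nonempty and $X$ contains $F$.
\end{enumerate}
Then $S'=(S-g)\setminus X$ satisfies $\nu_z(P(S'))\leq\nu_z(P(S))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chores}(a), deleting additional chores cannot increase $\nu_z$. We may therefore assume that $X=\{c'\}$ with $c'\prec g$ in case (i), and that $X=F$ in case (ii). The hypotheses and Lemma~\ref{lem:chores}(a) give
\begin{equation}\label{eq:top}
 z\leq P(S)[n]\leq P(S-c)[n]<z+s(c).
\end{equation}
In particular, every chore of $S$ has positive size.

\paragraph{Case 1: $R$ is empty.}
Then $g$ is the last item of $S$, and (i) holds. Put $T=S-g$. Since $P(S-c)=G_{s(g)}(P(T-c))$, we have
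\[
 P(T-c)[n]\leq P(S-c)[n]<z+s(c).
\]
Since $c\prec g$, the pair $\{g,c\}$ has value at most zero. Adding this pair to one bundle of the greedy partition of $T-c$ gives a partition of $S$ whose maximum is at most $P(T-c)[n]$. By Lemma~\ref{lem:balance}, $P(T-c)[n]\geq P(S)[n]\geq z$. Lemma~\ref{lem:unwilling} thus applies to $T$ and yields
\[
 \nu_z(P(T-c))\leq\max\{\nu_z(P(T))-1,0\}\leq\nu_z(P(S)).
\]
The last inequality holds because processing $g$ lowers $\nu_z$ by at most one. If $c'=c$, we are done. Otherwise, Lemma~\ref{lem:chores}(b) applied to $T-c-c'$ gives $P(T-c)\leq P(T-c')=P(S')$, and the claim follows.

\paragraph{Case 2: $R$ is nonempty.}
Now $c$ is the last item of $S$, and $s(g)>0$. By~\eqref{eq:top}, $c$ crosses $z$ in the run on $S$.

Let $y$ and $y'$ be the load vectors of the items that precede $g$ in $S$ and in $S'$, respectively. We have $y\leq y'$, and the entries of both vectors are multiples of $s(g)$. The run on $S$ continues from $G_{s(g)}(y)$ with the chores of $R$. The run on $S'$ continues from $y'$ with the chores of $R\setminus X$. Since chores never lower $\nu_z$,
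\begin{equation}\label{eq:spare}
 \nu_z(y')\leq\nu_z(y)\leq\nu_z(G_{s(g)}(y))+1\leq\nu_z(P(S-c))+1=\nu_z(P(S)).
\end{equation}
We dispose of two easy situations.

First, suppose that no chore of $R\setminus X$ crosses $z$ in the run on $S'$. Then $\nu_z(P(S'))=\nu_z(y')$, and~\eqref{eq:spare} proves the claim.

Second, suppose that $y[1]+s(g)<z$. Then $g$ does not affect the entries that are at least $z$, so $G_{s(g)}(y)\leq_z y'$. A chore of $R\setminus X$ is applied to both sides and preserves this relation by Lemma~\ref{lem:mono}(b). A chore of $R\cap X$ only lowers the left side. Hence $P(S)\leq_z P(S')$, which proves the claim.

Assume from now on that neither situation occurs. Let $\ell$ be the multiple of $s(g)$ in $[z-s(g),z)$. Then all entries of $y$ and $y'$ are at least $\ell$. Let $c^*$ be the first chore of $R\setminus X$ that crosses $z$ in the run on $S'$. Let $h$ be the multiple of $s(c^*)$ in $[z,z+s(c^*))$, so that $\ell<z\leq h$. Let $x$ and $x'$ be the load vectors just before $c^*$ in the runs on $S$ and $S'$. We will show that $x\leq_z x'$.

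\emph{The shape of $x'$.}
Since $c^*$ crosses $z$ at $x'$, the grid property shows that all entries of $x'$ that are at least $z$ equal $h$. Chores never increase the maximum. So each chore between $y'$ and $x'$ was subtracted from an entry that was at least $z$, and none of them crossed $z$. The entries of $x'$ below $z$ are therefore those of $y'$. They are multiples of $s(g)$ in $[\ell,z)$, and hence equal $\ell$. Thus, for some $k\geq1$, the vector $x'$ has $k$ entries equal to $h$ and $n-k$ entries equal to $\ell$.

\emph{A lower bound on $x$.}
The run on $S$ ends with maximum at least $z$. Hence every chore of $R$ is subtracted from an entry larger than $\ell$. Both this entry and $\ell$ are multiples of the size of that chore, so the result is still at least $\ell$. Therefore $x[1]\geq\ell$.

\emph{An upper bound on $x$.}
The set $X+g$ has value at most zero, and all its items precede $c^*$. In case (i), this holds because $c'\prec g$. In case (ii), it holds because $F$ is a prefix of $R$ that misses $c^*$, so its total size is exactly $s(g)$. The items processed to obtain $x$ are those processed to obtain $x'$ together with $X+g$. Hence the entries of $x$ sum to at most those of $x'$. Adding $X+g$ to a single bundle of the partition with loads $x'$ and applying Lemma~\ref{lem:balance} also gives $x[n]\leq h$.

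By the grid property, all entries of $x$ that are at least $z$ now equal $h$. If there are $k'$ of them, then
\[
 k'(h-\ell)\leq\sum_{t=1}^n(x[t]-\ell)\leq\sum_{t=1}^n(x'[t]-\ell)=k(h-\ell).
\]
So $k'\leq k$, and $x\leq_z x'$. From $c^*$ onward, both runs process the same chores. Lemma~\ref{lem:mono}(b) gives $P(S)\leq_z P(S')$, and in particular $\nu_z(P(S'))\leq\nu_z(P(S))$.
\end{proof}

It remains to choose one set of chores to which Lemma~\ref{lem:cancel} applies for all agents.

\begin{lemma}[Cancellation]\label{lem:cancelmove}
Suppose that $S$ contains a good and a chore, that no agent is willing, and that some $R_i$ is nonempty. Then there is a move with $r'=r$.
\end{lemma}

\begin{proof}
Choose an agent $j$ with the longest list $R_j$, breaking ties in favor of the longest $F_j$. Let $j$ receive $B=F_j+g$. By the definition of $F_j$, we have $v_j(B)\geq0$.

Fix any agent $i$, possibly $j$ herself. The lists $R_i$ and $R_j$ are both suffixes of the common list of chores of $S$. If $R_i$ is shorter, then the first chore of $F_j$ is not in $R_i$, so it precedes $g$ in $\prec_i$. If the lengths are equal, then $R_i=R_j$ is nonempty and $F_i\subseteq F_j$. Hence $X=F_j$ satisfies (i) or (ii) for agent $i$. She is unwilling, so~\eqref{eq:unwilling} supplies the other hypotheses of Lemma~\ref{lem:cancel} with $z=z_i$. Together with~\eqref{eq:target}, we obtain
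\[
 \nu_{z_i}(P_i(S\setminus B))\leq\nu_{z_i}(P_i(S))\leq r_i-1 .
\]
Thus $P_i(S\setminus B)[r_i]\geq z_i$ for all $i$, as required.
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

Algorithm~\ref{alg:main} applies the three moves until no item is left.

\begin{algorithm}[ht]
\caption{Allocation from a ranking}\label{alg:main}
\begin{algorithmic}[1]
\Require An ordered factored instance, a set $S\subseteq E$, and a ranking $r$
\State $A_i\gets\emptyset$ for all $i$
\While{$S\neq\emptyset$}
  \State $z_i\gets P_i(S)[r_i]$ for all $i$
  \If{a good is the last item of $S$ for every agent}
    \State Let $(B,j,r')$ be the move of Lemma~\ref{lem:good}
  \ElsIf{some agent is willing}
    \State Let $(B,j,r')$ be the move of Lemma~\ref{lem:chore}
  \Else
    \State Let $(B,j,r')$ be the move of Lemma~\ref{lem:cancelmove}
  \EndIf
  \State $A_j\gets A_j\cup B$;\quad $S\gets S\setminus B$;\quad $r\gets r'$
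\EndWhile
\State \Return $(A_1,\ldots,A_n)$
\end{algorithmic}
\end{algorithm}

\begin{ranksrestated}
In an ordered factored instance, for every $S\subseteq E$ and every ranking $r$, there is an allocation $(A_1,\ldots,A_n)$ of $S$ with $v_i(A_i)\geq P_i(S)[r_i]$ for all $i$. Algorithm~\ref{alg:main} finds one with $O(n^2|S|^2)$ operations, given the orders $\prec_i$.
\end{ranksrestated}

\begin{proof}
We first check that the selected lemma applies. If the first test fails, then $S$ contains a chore, so willingness is defined. Suppose that the second test fails as well. If $S$ had no goods, its last chore $c$ would be the last item for everyone. For the agent $i$ of rank $1$, the number $P_i(S-c)[n]+v_i(c)$ would then be an entry of $P_i(S)$, and hence at least $z_i=P_i(S)[1]$. She would be willing, a contradiction. So $S$ contains a good. Since the first test failed, some $R_i$ is nonempty, and Lemma~\ref{lem:cancelmove} applies.

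Correctness now follows by induction on $|S|$. For the empty set, all targets are zero. Otherwise, the allocation of $S\setminus B$ gives each agent at least $P_i(S\setminus B)[r'_i]$. By Definition~\ref{def:move}, all targets are met once $B$ is added to the bundle of $j$.

There are at most $|S|$ iterations. In each one, every agent performs a constant number of runs and computes $R_i$ and $F_i$. A run processes at most $|S|$ items, at a cost of $O(n)$ operations each. This gives the stated bound.
\end{proof}

The passage to general instances uses the following lemma, proved in Section~\ref{sec:recover}.

\begin{lemma}\label{lem:ordered}
From any instance with $m$ items, one can construct an ordered instance with $m$ goods and $m$ chores in which every agent has the same multiset of nonzero item values. Every allocation of the ordered instance can be converted into an allocation of the original one without lowering the value of any agent. Both steps take $O(nm^2)$ operations.
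\end{lemma}

\begin{mainrestated}
Every factored instance has an MMS allocation. One can be computed with $O(n^2m^2)$ additions, subtractions, and comparisons.
\end{mainrestated}

\begin{proof}
Construct the ordered instance of Lemma~\ref{lem:ordered}. It is factored, and every agent has the same maximin share in it as before. By Lemma~\ref{lem:balance}, this share is $P_i(E)[1]$. Sort $E$ for each agent and run Algorithm~\ref{alg:main} with $S=E$ and any ranking. Agent $i$ receives at least $P_i(E)[r_i]\geq\MMS_i$. Finally, convert the result into an allocation of $M$.
\end{proof}

A valuation is \emph{weakly lexicographic} if the size of every nonzero item exceeds the total size of all strictly smaller items. Items of equal size are allowed and may have opposite signs.

\begin{corollary}
Every mixture of goods and chores with weakly lexicographic valuations has an MMS allocation, and one can be computed in polynomial time.
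\end{corollary}

\begin{proof}
We rescale as in~\cite{eps}. For each agent, replace her $k$-th smallest nonzero size by $(m+1)^k$ and keep all signs. The new valuation is factored and weakly lexicographic. Under either valuation, the sign of the difference between two bundles is determined by the largest size whose items make a nonzero net contribution to it. Hence all comparisons between bundles are unchanged, and so is the set of MMS allocations. Theorem~\ref{thm:main} applies.
\end{proof}

\section{Recovering the Original Items}\label{sec:recover}

We prove Lemma~\ref{lem:ordered} by applying the picking-sequence reduction of Bouveret and Lema\^itre~\cite{bl} (see also~\cite{bk}) once for each sign.

\paragraph{Constructing the ordered instance.}
For $o\in M$, let $v_i^+(o)=\max\{v_i(o),0\}$ and $v_i^-(o)=\min\{v_i(o),0\}$. Define $v_i(g_t)$ to be the $t$-th largest of the $m$ numbers $v_i^+(o)$, and $v_i(c_t)$ to be the $t$-th smallest of the $m$ numbers $v_i^-(o)$. This instance is ordered, and it preserves the nonzero values of every agent.

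\paragraph{Two picking sequences.}
Fix an allocation of the ordered instance. For $t=1,\ldots,m$, the owner $i$ of $g_t$ picks a remaining item of $M$ that maximizes $v_i^+$. Only $t-1$ items are gone, so her pick satisfies $v_i^+(o)\geq v_i(g_t)$.

Then all items are made available again. For $t=m,\ldots,1$, the owner $i$ of $c_t$ picks a remaining item that maximizes $v_i^-$. There are $t$ items to choose from, so her pick satisfies $v_i^-(o)\geq v_i(c_t)$.

Every item $o$ now has a first picker $a(o)$ and a second picker $b(o)$. The value of agent $i$ in the ordered allocation is at most
\begin{equation}\label{eq:credit}
 \sum_{o:\,a(o)=i}v_i^+(o)+\sum_{o:\,b(o)=i}v_i^-(o).
\end{equation}

\paragraph{Combining the picks.}
Give $o$ to $a(o)$ if she values it positively, and to $b(o)$ otherwise. In the first case, $a(o)$ receives her positive term in~\eqref{eq:credit}, and the term of $b(o)$ is at most zero. In the second case, the term of $a(o)$ is zero, and $b(o)$ receives $v_{b(o)}(o)\geq v^-_{b(o)}(o)$. So every item contributes at least as much to each agent's bundle as it does to her sum~\eqref{eq:credit}. The sorting and the picks take $O(nm^2)$ operations in total. This proves Lemma~\ref{lem:ordered}.

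\section{Lotteries over Maximin Share Allocations}\label{sec:lottery}

A lottery over allocations is \emph{ex-ante proportional} if every agent $i$ has expected value at least $v_i(M)/n$. For factored instances, this guarantee is compatible with exact maximin shares in every outcome, and it extends to risk-averse agents.

\begin{theorem}\label{thm:lottery}
For every factored instance, $O(n^3m^2)$ operations suffice to compute $n$ MMS allocations whose uniform lottery is ex-ante proportional. More generally, for every agent $i$, every nondecreasing concave $\phi:\mathbb R\to\mathbb R$, and every partition $(B_1,\ldots,B_n)$ of $M$, her random bundle $A_i$ satisfies
\[
 \mathbb E\bigl[\phi(v_i(A_i))\bigr]\geq\frac1n\sum_{k=1}^n\phi(v_i(B_k)).
\]
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} with each of the $n$ cyclic shifts of $(1,\ldots,n)$ as the initial ranking. Every outcome is an MMS allocation, and every agent holds each initial rank exactly once. The values $v_i(B_1),\ldots,v_i(B_n)$ are also the values of a partition of $E$, since agent $i$ has the same nonzero item values in both instances. Theorem~\ref{thm:ranks} and Lemma~\ref{lem:balance} with $f=-\phi$ give
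\[
 \mathbb E\bigl[\phi(v_i(A_i))\bigr]\geq\frac1n\sum_{k=1}^n\phi(P_i(E)[k])\geq\frac1n\sum_{k=1}^n\phi(v_i(B_k)).
\]
Taking $\phi$ to be the identity proves ex-ante proportionality.
\end{proof}

\paragraph{Comparison with earlier work.}
Babaioff, Ezra, and Feige~\cite{bef} studied this combination of guarantees for general additive goods, where they obtained ex-ante proportionality with half of the maximin share in every outcome. Some loss is unavoidable in that generality, because MMS allocations may not exist. Theorem~\ref{thm:lottery} shows that for factored valuations there is no loss, even when goods and chores are mixed.

\end{document}
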